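\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\mass}{\mathrm{mass}_b}
\newcommand{\D}{\mathcal D}
\newcommand{\Gr}{\mathcal G}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title{The Optimal Comparison Theorem for the Mass of Toric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact range of the mass of ALE and ALF $n$-manifolds with nonnegative scalar curvature, an isometric $T^{n-2}$ action, and prescribed orbit data. The result holds for every $n\geq4$, with no assumption on the fundamental group. For simply connected 4-manifolds, Alaee, Khuri and Kunduri bounded the mass from below in terms of a gravitational instanton and its cone angles. We extend their inequality and its rigidity statement to the general setting. We then prove that the bound is the infimum of the mass over smooth scalar-flat metrics for every choice of data, including those for which the instanton is singular. An example shows that the torus cannot be replaced by a circle subgroup.
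\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Schoen--Yau \cite{SY} and Witten \cite{Wi}, an asymptotically Euclidean manifold of nonnegative scalar curvature has nonnegative mass. For asymptotically locally Euclidean (ALE) and asymptotically locally flat (ALF) ends this is false, as the examples of LeBrun \cite{Le} and Brill--Horowitz \cite{BH} show. Positivity can be restored by spin or topological hypotheses \cite{Mi,KW}. Without them, the natural problem is to find out how small the mass can be. We solve this problem for metrics with toric symmetry and given orbit data.

Let $n\geq4$ and let $T=\ft/2\pi\Lambda$ be a torus of dimension $n-2$. Let $\phi^1,\dots,\phi^{n-2}$ be linear coordinates on $\ft$, not necessarily adapted to the lattice $\Lambda$, with dual basis $\partial_i$. Write $r^2=x^2+y^2$.

\begin{definition}
The \emph{ALF model} is the metric
\[
b=dx^2+dy^2+x^2(d\phi^1)^2+\big(d\phi^2+c\tfrac yr\,d\phi^1\big)^2+\sum_{i\geq3}(d\phi^i)^2
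\]
on $\{x\geq0,\ r>r_0\}\times T$, where $c\geq0$ and $\partial_1\mp c\,\partial_2$ are primitive in $\Lambda$. The \emph{ALE model} is
\[
b=dx^2+dy^2+x^2(d\phi^1)^2+y^2(d\phi^2)^2+\sum_{i\geq3}(d\phi^i)^2
\]
on $\{x,y\geq0,\ r>r_0\}\times T$, where $\partial_1,\partial_2$ are primitive in $\Lambda$. In both cases the circles of length zero are collapsed. We set $k=1$ in the ALF case and $k=2$ in the ALE case.

A \emph{toric ALE or ALF manifold} is a connected oriented $n$-manifold $M$ with an effective $T$ action, in which the complement of a compact set is equivariantly identified with a model. A \emph{smooth toric metric} is a smooth invariant metric $g$ with integrable scalar curvature $R$ and $g-b=O_\infty(r^{-\tau})$ for some $\tau>k/2$.
\end{definition}

\begin{remark}
Here $O_l(r^{-\tau})$ means that derivatives of order $j\leq l$ are $O(r^{-\tau-j})$. We always take $\tau<k$. For $n=4$ the models include the toric ALE, ALF-$A$ and AF$_{\beta\ell}$ ends of \cite{AKK}. We also allow $M$ to have orbifold singularities along orbits with 2-dimensional isotropy, modelled on quotients of $\mathbb C^2\times T^{n-4}$ by finite subgroups of the torus.
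\end{remark}

With $\mathbf e=g-b$, the mass is
\begin{equation}\label{mass}
\mass(g)=\frac{\pi}{(2\pi)^{n-2}}\lim_{r\to\infty}\int_{\mathcal S_r}(\dv_b\mathbf e-d\tr_b\mathbf e)(\partial_r),
\end{equation}
where $\mathcal S_r$ is a level set of $r$. For $n=4$ this is the normalization of \cite{AKK}.

The orbit space $\Sigma=M/T$ is a surface whose boundary is divided into \emph{rods}. The preimage of a rod is a \emph{bolt}, on which a circle subgroup acts trivially. Let $G$ be the Gram matrix of the Killing fields, with determinants always taken in a basis of $\Lambda$. There is a unique positive harmonic function $\rho$ on $\Sigma$ which vanishes on $\partial\Sigma$ and is asymptotic to $\sqrt{\det G}$ (Lemma \ref{brill}). We write $z$ for a local harmonic conjugate, and $dz=|\nabla\rho|\,ds$ for the induced measure on $\partial\Sigma$.

\begin{definition}
The \emph{orbit data set} $\D$ of a smooth toric metric consists of the Riemann surface $\Sigma$, labelled by its isotropy groups, together with the function $\rho$.
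\end{definition}

If $M$ is simply connected, then $z+i\rho$ identifies $\Sigma$ with a half-plane, and $\D$ is the usual rod data set of rod vectors and rod lengths. In this case, for $n=4$, Alaee--Khuri--Kunduri \cite{AKK} proved that $R\geq0$ implies
\begin{equation}\label{akk}
\mass(g)-2\pi\int_{\partial\Sigma}\vartheta\,dz\ \geq\ \mass(g_o)-2\pi\int_{\partial\Sigma}\vartheta_o\,dz ,
\end{equation}
with equality only for $g=g_o$. Here $g_o$ is the Ricci-flat metric with the same rod data, supplied by Kunduri--Lucietti \cite{KL1,KL2} and Li--Sun \cite{LS}; see \cite{ADN} for closed formulas. The cone angles of $g$ and $g_o$ along the bolts are $2\pi e^{-\vartheta}$ and $2\pi e^{-\vartheta_o}$. For most rod data $g_o$ is singular. A smooth metric then never saturates \eqref{akk}, and the best bound for smooth metrics is left undetermined. More recently Dai \cite{Dai} obtained a lower bound of a different kind, in terms of a Dirac capacity, and a criterion for toric 4-manifolds to have nonnegative mass.

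Our result is stated for the \emph{admissible} metrics of Definition \ref{adm}. These include all smooth toric metrics, as well as the conical metrics of \cite{AKK}.

\begin{theorem}\label{main}
Let $M$ be a toric ALE or ALF manifold of dimension $n\geq4$, and let $\D$ be an orbit data set. The real number $\mu(\D)$ defined in \eqref{mu} has the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Every admissible metric $g$ with data $\D$ and $R\geq0$ satisfies
\begin{equation}\label{ineq}
\mass(g)-2\pi\int_{\partial\Sigma}\vartheta\,dz\ \geq\ \mu(\D).
\end{equation}
Equality holds if and only if $g$ is Ricci flat.
\item Suppose that $\Sigma$ is a half-plane without exceptional orbits, as is the case when $M$ is simply connected. Then there is an admissible Ricci-flat metric $g_o$ with data $\D$, unique up to isometry, and $\mu(\D)$ equals the right-hand side of \eqref{akk}.
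\item The masses of the smooth toric metrics with data $\D$ and $R\geq0$ form the interval $[\mu(\D),\infty)$ if one of these metrics is Ricci flat, and the interval $(\mu(\D),\infty)$ otherwise. The infimum is approached by a sequence of smooth scalar-flat metrics, along which the volumes of the compact bolts may be made to converge to any prescribed positive numbers.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) remove the restrictions on dimension and topology from the theorem of \cite{AKK}. Part (iii) shows that the bound is optimal for each individual data set, even among smooth metrics. In particular, the cone angle term of $g_o$ in \eqref{akk} cannot be improved for any rod data set, and no improvement depending continuously on the bolt volumes is possible. The latter fact may be compared with the bubbles of fixed area and arbitrarily negative mass found by Horowitz--Lu \cite{HL}. As in \cite{AKK}, we treat a single end and keep the torus symmetry. Proposition \ref{circle} shows that invariance under a circle subgroup does not suffice, whatever rod lengths are used for the comparison.

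The proof of (i) follows the strategy of \cite{AKK}, which goes back to Brill \cite{Br} and uses convexity of the harmonic map energy as in Schoen--Zhou \cite{SZ}. Working with the whole matrix $G$ gives an exact identity in all dimensions. For (iii), the observation is that the conformal factor of the orbit metric can be used to remove the scalar curvature without changing any other bulk term of this identity. The resulting metric has no cone angles but is only Lipschitz along the bolts, and it can be smoothed at arbitrarily small cost.

Section \ref{sec2} sets up coordinates and curvature formulas. The comparison metrics are constructed in Section \ref{sec3}, and the mass identity is derived in Section \ref{sec4}. Theorem \ref{main} is proved in Section \ref{sec5}, and Section \ref{sec6} contains examples.

\section{Background and Setup}\label{sec2}

By the slice theorem and orientability, $\Sigma$ is an oriented surface with corners. Its interior consists of principal orbits and finitely many \emph{exceptional} orbits with finite cyclic isotropy. Smoothness at exceptional orbits, and at singular points of $M$, is meant in the orbifold sense. Each rod has a primitive \emph{rod vector} in $\Lambda$ generating its isotropy circle. A rod may be an entire boundary circle.

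At a boundary point the slice is $\mathbb C\times\mathbb R$ or $\mathbb C^2$. Its real points form a plane, and $\Sigma$ is locally the quotient of this plane by one or two reflections. A smooth invariant metric induces a smooth reflection invariant orbit metric $\hat g$ on the plane. Since smooth even functions are smooth functions of the square, a smooth coordinate change that commutes with the reflections lifts smoothly to $M$.

\subsection{Brill coordinates}
Let $\ell$ be the covolume of $\Lambda$ in the coordinates $\phi^i$. We call a chart at infinity a \emph{Brill chart} if
\begin{equation}\label{zeta}
z+i\rho=\tfrac{\ell}{k}(y+ix)^k .
\end{equation}
In such a chart $\rho^2=\det G_b$, and $\hat g$ is conformal to $dx^2+dy^2$.

\begin{lemma}\label{brill}
For a smooth toric metric the function $\rho$ exists and is unique. For each choice of the additive constant in $z$ there is a Brill chart in which the decay rate and the mass are unchanged.
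\end{lemma}

\begin{proof}
After reflection, the end of $\Sigma$ becomes the exterior of a disc in $\mathbb R^2$, with $\hat g=\delta+O_\infty(r^{-\tau})$. Thus $\Delta x=O_\infty(r^{-1-\tau})$. As $1-\tau$ is not an integer, the Laplacian has a right inverse on the corresponding weighted H\"older spaces outside a large disc. This gives a harmonic function $X=x+O_\infty(r^{1-\tau})$ with the same parities as $x$. Being odd, it has a single-valued conjugate $X'=y+O_\infty(r^{1-\tau})$.

The function $\zeta=\frac\ell k(X'+iX)^k$ maps the end conformally onto a neighborhood of infinity in the half-plane. Hence $\Sigma\cup\{\infty\}$ is a compact bordered Riemann surface, and $\rho$ is its Poisson kernel with pole at $\infty$. Uniqueness follows from the maximum principle. By Schwarz reflection, $z+i\rho-\zeta$ is holomorphic at $\infty$. The coordinates defined by \eqref{zeta} therefore differ from the original ones by a reflection invariant vector field $\xi=O_\infty(r^{1-\tau})$.

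Lift this change to the end, keeping $\phi$ fixed. Then $\mathbf e$ changes by $\pm\mathcal L_\xi b+O_\infty(r^{-2\tau})$. The error has no flux at infinity, since $|\mathcal S_r|=O(r^{k+1})$ and $2\tau>k$. The integrand of \eqref{mass} for $\mathcal L_\xi b$ is $\nabla^i(\nabla_i\xi_j-\nabla_j\xi_i)+2\Ric_b(\xi)_j$. The first term has zero flux by Stokes' theorem. The second is negligible, because $\Ric_b=O(r^{-4})$ when $k=1$ and $\Ric_b=0$ when $k=2$.
\end{proof}

From now on $\D$ is fixed, and every metric is written in a Brill chart at infinity, with the same $z$.

\subsection{Admissible metrics}
A \emph{boundary chart} is an isothermal coordinate $w=y+ix$ in which $\rho$ is a constant multiple of $x$ (along a rod) or of $xy$ (at a corner). It comes with a basis $\eta_i$ of $\ft$ in which $\eta_1$ is the rod vector of $\{x=0\}$ and, at a corner, $\eta_2$ is that of $\{y=0\}$. Put $D=\diag(x,1,\dots,1)$ or $D=\diag(x,y,1,\dots,1)$ respectively, and write
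\[
\hat g=e^{2a}|dw|^2,\qquad G=DHD,\qquad P=G^{-1}dG,\qquad N=D^{-1}dD .
\]
Then
\begin{equation}\label{B}
DPD^{-1}=2N+B,\qquad B=H^{-1}\big(dH+[N,H]\big).
\end{equation}
The same notation is used in \emph{end charts}. An ALE end is a single chart of corner type, with basis $\partial_i$. An ALF end is covered by two charts of rod type, namely $\{\pm y>-r/2\}$ with bases $(\partial_1\mp c\,\partial_2,\partial_2,\dots)$. The model has $H_b=I+O_\infty(r^{-k})$ in these charts.

\begin{definition}\label{adm}
An invariant metric $g$, smooth away from the bolts and with $\hat g$ in the conformal class of $\D$, is \emph{admissible} if the following hold.
\begin{enumerate}[label=(\alph*)]
\item In boundary charts $a$ and $H$ are Lipschitz up to the boundary, and $H$ is positive definite. Moreover $H_{1j}=0$ on $\{x=0\}$ for $j\neq1$, and at a corner $H_{2j}=0$ on $\{y=0\}$ for $j\neq2$.
\item Outside a compact set $g$ is $C^2$, and $g-b=O_2(r^{-\tau})$ in a Brill chart for some $\tau>k/2$.
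\item The scalar curvature is integrable.
\end{enumerate}
The \emph{logarithmic angle defect} on $\{x=0\}$ is $\vartheta=a-\frac12\log H_{11}$.
\end{definition}

Curvature conditions on such metrics refer to the complement of the bolts. By (a), $B$ is bounded and $\sqrt{\det G}$ is comparable to $\rho$. By (b), $\vartheta$ has compact support. In end charts the frame $\partial_x,\partial_y,\eta_i/D_{ii}$ is $b$-parallel in the $x,y$ directions up to $O(r^{-2})$. Hence the components of $g-b$ in this frame, and with them $a$ and $H-I$, are $O_1(r^{-\tau})$.

Smooth toric metrics are admissible, with $\vartheta=0$. Indeed, $\rho$ extends to the real slice as an odd harmonic function, so boundary charts are smooth there and commute with the reflections, and $\eta_i/D_{ii}$ is a smooth frame along the slice. The metrics of \cite{AKK}, in the Brill coordinates used there, are admissible by \cite[Sections 2.2 and 7]{AKK}.

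\subsection{Curvature}
Let $u=\frac12\log\det G$, and let $F$ be the $\ft$-valued curvature of the horizontal distribution. Derivatives and norms on $\Sigma$ refer to $\hat g$, and $|P|^2=\tr(P\cdot P)$. The submersion formulas \cite[Appendix A]{AKK} give
\begin{equation}\label{scal}
R=2K-2\Delta u-|du|^2-\tfrac14|P|^2-\tfrac14|F|^2,
\end{equation}
where $K$ is the Gauss curvature of $\hat g$. The mixed components of $\Ric$ vanish exactly when the twists $e^u\,d\eta_i^\flat(e_1,e_2)$ are constant, where $e_1,e_2$ is an oriented orthonormal horizontal frame. If $F=0$, the vertical and horizontal parts of $\Ric$ are
\begin{equation}\label{ric}
-\tfrac12e^{-u}\dv(e^uP)\qquad\text{and}\qquad K\hat g-\nabla^2u-\tfrac14\tr(P\otimes P).
\end{equation}

Consider the equations
\begin{equation}\label{eq}
F=0,\qquad \det G=\rho^2,\qquad \dv(\rho P)=0 .
\end{equation}
When they hold, $\Ric$ is horizontal. Its trace-free part is described by the quadratic differential $q\,dw^2$, where, with $\partial=\partial_w$,
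\begin{equation}\label{q}
q=\rho\Ric(\partial,\partial)=2\,\partial a\,\partial\rho-\rho\,\partial^2\log\rho-\tfrac\rho4\tr P_w^2 .
\end{equation}
If in addition $R=0$, the Bianchi identity says that $\rho\Ric$ is divergence free on $\Sigma$. Then $q$ is holomorphic.

\section{Equilibrium Geometries}\label{sec3}

An admissible metric satisfying \eqref{eq} will be called an \emph{equilibrium metric}. To construct one, we start from a smooth reference metric.

In the ALE case put $\tilde b=b$ and $V=1$. In the ALF case put $V=1+c/r$, and obtain $\tilde b$ from $b$ by multiplying the first three terms by $V$ and the fourth by $V^{-1}$. This is locally the product of a Taub-NUT metric and a flat one. In both cases $\tilde b$ is Ricci flat, $\det G_{\tilde b}=\rho^2$, and $\Delta_{\tilde b}=V^{-1}\Delta_{\mathbb R^{k+2}}$ on invariant functions.

\begin{lemma}\label{ref}
There is a smooth toric metric $g_*$ with data $\D$ such that $F=0$, $\det G_*=\rho^2$, and $g_*=\tilde b$ outside a compact set.
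\end{lemma}

\begin{proof}
Cover $M$ by the end and by slice charts whose base coordinates are isothermal. Each carries a flat connection $d\phi$. On overlaps these differ by smooth forms on $\Sigma$, viewed as an orbifold with reflections along the boundary. Patch them by a partition of unity. The resulting curvature is exact, since orbifold de Rham cohomology is the real cohomology of the underlying space and $H^2(\Sigma;\mathbb R)=0$. So the connection can be corrected to a flat one. As the end of $\Sigma$ is simply connected, it may be taken equal to $d\phi$ near infinity.

Choose the angles in each slice chart so that this connection is $d\phi$. Patch the inverses of the standard flat metrics of these charts, and the inverse of $\tilde b$, by an invariant partition of unity. This preserves the horizontal distribution and the conformal class on $\Sigma$. Finally, multiply by the smooth positive function $(\rho^2/\det G)^{1/(n-2)}$.
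\end{proof}

The same patching over a half-plane shows that every rod data set of \cite{AKK} is an orbit data set in our sense.

For any smooth invariant metric equal to $\tilde b$ on $\{r\geq r_1\}$, the function
\begin{equation}\label{barrier}
\min(r_1^{-s},r^{-s}),\qquad 0<s\leq k,
\end{equation}
extended inward as a constant, is superharmonic. Hence $-\Delta$ has a minimal positive Green operator $\Gr$. If $W$ is bounded, invariant and compactly supported, then $\Gr W=O_\infty(r^{-k})$ at infinity.

\begin{proposition}\label{harm}
There is a solution $G_o$ of the last two equations in \eqref{eq} with the following properties. In boundary charts $H_o$ is smooth and positive definite up to the boundary. The entries $(H_o)_{1j}$ with $j\neq1$ are odd in $x$ and the others are even, and likewise for $y$ at a corner. In end charts $H_o=I+O_\infty(r^{-k})$.
\end{proposition}

Existence is proved by Weinstein's exhaustion method \cite{We}, which was applied to higher dimensional black holes in \cite{KKRW}. For regularity we use the classical relation between \eqref{eq} and the self-dual Yang--Mills equation \cite{Wa}, together with a theorem of Bando--Siu \cite[Proposition 1]{BS}: \emph{let $h$ be a positive Hermitian matrix function of class $W^{1,2}$ on a ball in $\mathbb C^2$, with $h$ and $h^{-1}$ bounded, which weakly solves}
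\begin{equation}\label{hym}
\textstyle\sum_j\bar\partial_j(h^{-1}\partial_jh)=0 .
\end{equation}
\emph{Then $h$ is locally $C^{1,\alpha}$, with interior estimates depending only on these bounds.}

\begin{proof}
The equation $\dv(\rho P)=0$ describes $S^1$-invariant harmonic maps from $(\Sigma\times S^1,\hat g+\rho^2d\varphi^2)$ to the space of inner products on $\ft$. With the metric $\tr(G^{-1}dG)^2$ this target is a Hadamard manifold. The equation depends only on the conformal class of $\hat g$, so exceptional orbits are ordinary points for it.

Exhaust the interior of $\Sigma$ by smooth compact domains. On each of them solve the Dirichlet problem with boundary values $G_*$ \cite{Ha}. The solution $G_j$ is unique, hence $S^1$-invariant. Since $\log(\det G_j/\rho^2)$ is harmonic on the 3-manifold and vanishes on the boundary, $\det G_j=\rho^2$.

For $\hat g=\hat g_*$, the Laplacian of the 3-manifold agrees with $\Delta_{g_*}$ on invariant functions. By \eqref{ric} the tension of $G_*$ has norm at most $2|\Ric_{g_*}|$, which is bounded and compactly supported. Convexity of the distance gives $\Delta_{g_*}\dist(G_j,G_*)\geq-2|\Ric_{g_*}|$ weakly \cite{We}. Therefore
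\[
\dist(G_j,G_*)\leq2\,\Gr|\Ric_{g_*}| .
\]
By the interior gradient estimate \cite{Ch}, a subsequence converges to a solution $G_o$. Its distance to $G_*$ is bounded, and is $O(r^{-k})$ at infinity. In particular $H_o$ and $H_o^{-1}$ are bounded in each chart.

In a corner chart put $\xi_1=xe^{it_1}$, $\xi_2=ye^{it_2}$ and $\Xi=\diag(\xi_1,\xi_2,1,\dots,1)$. In a rod chart put $\xi_1=xe^{it_1}$, $\xi_2=y+it_2$ and $\Xi=\diag(\xi_1,1,\dots,1)$. Regard $G_o$ as a function on $\mathbb C^2$ independent of $t_1,t_2$. With the flat metric on the chart,
\[
\textstyle4\sum_j\bar\partial_j(G_o^{-1}\partial_jG_o)=\rho^{-1}\dv(\rho P_o)=0 .
\]
Since $\Xi$ is holomorphic, $h=(\Xi^*)^{-1}G_o\Xi^{-1}$ solves \eqref{hym} away from $\{\det\Xi=0\}$. It is unitarily conjugate to $H_o$, so $h$ and $h^{-1}$ are bounded.

Equation \eqref{hym} implies $\Delta\tr h\geq C^{-1}|\nabla h|^2$. Hence $\int\chi^2|\nabla h|^2\leq C\int|\nabla\chi|^2$ for cut-offs $\chi$ vanishing near $\{\det\Xi=0\}$. This set has zero capacity, so $h$ is a $W^{1,2}_{\rm loc}$ weak solution across it. By the Bando--Siu theorem and Schauder theory, $h$ is smooth. Its restriction to real $\xi_1,\xi_2$ extends $H_o$, and the rotations by $\pi$ give the parities.

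In an end chart $h-I=O(r^{-k})$. On balls of radius comparable to $r$, the rescaled estimates give $\nabla^lh=O(r^{-l})$. We may then read \eqref{hym} as a homogeneous linear equation for $h-I$, and Schauder estimates yield $h-I=O_\infty(r^{-k})$.
\end{proof}

\begin{proposition}\label{equil}
There is an equilibrium metric $g_o$ with Gram matrix $G_o$. If $\Sigma$ is a half-plane without exceptional orbits, it can be chosen Ricci flat.
\end{proposition}

\begin{proof}
We use the flat connection of $g_*$, so only the conformal factor of $\hat g_o$ remains to be chosen. Let $\Omega=\Sigma$ in the half-plane case, and otherwise let $\Omega=\{r>r_1\}$ with $r_1$ large. Then $\Omega$ is simply connected, and $d\rho\neq0$ in its interior.

By \eqref{scal}, solving a Poisson equation for $a$ achieves $R=0$ in the interior of $\Omega$. Then $q$ is holomorphic. Adding a harmonic function $f$ to $a$ preserves $R=0$ and adds $2\,\partial f\,\partial\rho$ to $q$. We may thus arrange $q=0$, and the metric is Ricci flat over $\Omega$.

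Since $\partial\log\rho=\tr N_w$ and $\partial^2\log\rho=-\tr N_w^2$, equations \eqref{B} and \eqref{q} now give
\begin{equation}\label{quad}
2\,\partial a=\frac{\tr(N_wB_w)+\frac14\tr B_w^2}{\tr N_w}.
\end{equation}
Here $B$ is smooth by Proposition \ref{harm}, and $|\tr N_w|=|N_w|\geq\frac1{2|w|}$. So $a$ is Lipschitz in every boundary chart. Away from corners, multiplying the numerator and denominator by $x$ shows that $a$ is smooth up to $\{x=0\}$, and it is even in $x$ by the parities of $H_o$. On $\{x=0\}$ equation \eqref{quad} becomes $2\,da=B_{11}=d\log H_{11}$. Hence $\vartheta_o$ is constant along each rod in $\Omega$.

At infinity \eqref{quad} gives $da=O_\infty(r^{-1-k})$. After subtracting a constant, $a=O_\infty(r^{-k})$, and so $\vartheta_o=0$ on both unbounded rods of $\Omega$. Near these rods $x^{-2}(H_{11}-e^{2a})$ and $x^{-1}H_{1j}$, $j\neq1$, are smooth even functions of $x$. As $dx^2+x^2(d\phi^1)^2$ and $x^2d\phi^1$ are smooth, the metric is smooth across the corresponding bolts. Scaling gives $g_o-b=O_\infty(r^{-k})$.

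If $\Omega\neq\Sigma$, interpolate between this orbit metric near infinity and $\hat g_*$ on the rest of $\Sigma$. By \eqref{B} and \eqref{scal}, $R_o=2K-\tr(N\cdot B)-\frac14\tr(B\cdot B)$ in boundary charts. Thus $\rho R_o$ is bounded and compactly supported, and $g_o$ is admissible.
\end{proof}

We now define
\begin{equation}\label{mu}
\mu(\D)=\mass(g_o)-2\pi\int_{\partial\Sigma}\vartheta_o\,dz-\pi\int_\Sigma\rho R_o\,dA_o .
\end{equation}
Remark \ref{indep} shows that this does not depend on the choice of equilibrium metric.

\section{The Reduced Energy and the Boundary Integrals}\label{sec4}

Let $g$ be admissible and let $g_o$ be any equilibrium metric. Write
\[
\hat g=e^{2f}\hat g_o,\qquad G=G_oe^S,\qquad Z=\tfrac12\tr S=u-\log\rho ,
\]
where $S$ is a $G_o$-self-adjoint endomorphism of $\ft$. Along the geodesic $G_t=G_oe^{tS}$ define the reduced energy density
\[
Q=\frac12\int_0^1(1-t)\,|dS|^2_{G_t}\,dt ,
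\]
where $|\cdot|_{G_t}$ is the Hilbert--Schmidt norm determined by $G_t$.

\begin{theorem}\label{identity}
Every admissible metric with data $\D$ satisfies
\begin{equation}\label{id}
\mass(g)-2\pi\int_{\partial\Sigma}\vartheta\,dz-\mu(\D)=\pi\int_\Sigma\rho\Big(R+|dZ|^2+\tfrac14|F|^2+Q\Big)dA .
\end{equation}
\end{theorem}

\begin{proof}
\emph{The divergence identity.} Let $P_t=G_t^{-1}dG_t$. Then $\partial_tP_t=dS+[P_t,S]$. Differentiating $G_tS=S^TG_t$ shows that this is the $G_t$-adjoint of $dS$. Consequently
\[
\partial_t|P_t|^2=2\tr(P_t\cdot dS),\qquad \partial_t^2|P_t|^2=2|dS|_{G_t}^2 ,
\]
and Taylor's formula gives $\frac14(|P|^2-|P_o|^2)=\frac12\tr(P_o\cdot dS)+Q$. Subtract the formulas \eqref{scal} for $g$ and $g_o$, using $K\,dA=(K_o-\Delta_of)\,dA_o$, $\Delta\rho=0$ and $\dv(\rho P_o)=0$. The result is
\begin{equation}\label{div}
\rho\Big(R+|dZ|^2+\tfrac14|F|^2+Q\Big)dA-\rho R_o\,dA_o=\dv Y\,dA,
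\end{equation}
where
\[
Y=2f\,d\rho-2\rho\,d(f+Z)-\tfrac\rho2\tr(P_oS).
\]
We integrate over the region where $\rho>\epsilon$ and $r<\lambda$, including the compact part of $\Sigma$, and let first $\epsilon\to0$ and then $\lambda\to\infty$. Fluxes are conformally invariant, so they may be computed with the flat metric of each chart.

\emph{Rods and corners.} In a boundary chart $\hat S=DSD^{-1}=\log(H_o^{-1}H)$ is Lipschitz, as are $f$ and $Z$. By \eqref{B},
\[
Y=2f\,d\rho-\rho\tr(N\hat S)+O(\rho).
\]
Since $\rho N$ is smooth, $Y$ is continuous up to the boundary. In particular the corners contribute nothing. On $\{x=0\}$ both $H$ and $H_o$ are block diagonal, so $\hat S_{11}=\log(H_{11}/(H_o)_{11})$ and
\[
Y(-\partial_x)=-(2f-\hat S_{11})\,\partial_x\rho=-2(\vartheta-\vartheta_o)\,\partial_x\rho .
\]
The outward flux through $\partial\Sigma$ is therefore $-2\int(\vartheta-\vartheta_o)\,dz$.

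\emph{Infinity.} Split $\mathbf h=g-g_o$ into its $(x,y)$ block $\hat{\mathbf h}$, its vertical block $G_bE$, and its mixed block. The mixed block is odd under the isometry $\phi\mapsto-\phi$ of $b$, so it does not contribute to the horizontal components of $\dv_b\mathbf h-d\tr_b\mathbf h$. These components are given by
\[
\rho(\dv_b\mathbf h-d\tr_b\mathbf h)=\dv(\rho\hat{\mathbf h})-\rho\,d\tr\hat{\mathbf h}-\rho\,d\tr E-\tfrac\rho2\tr(P_bE).
\]
In end charts we have
\begin{gather*}
\hat{\mathbf h}=2f|dw|^2+O_1(r^{-2\tau}),\qquad DED^{-1}=\hat S+O_1(r^{-2\tau}),\\
D(P_b-P_o)D^{-1}=O(r^{-1-\tau}),\qquad |d\rho|+\rho|N|=O(r^{k-1}).
\end{gather*}
Hence the right-hand side equals $Y+O(r^{k-1-2\tau})$. The arc $\{r=\lambda\}$ has length $O(\lambda)$, and $2\tau>k$. Since the orbits of $b$ have volume $(2\pi)^{n-2}\rho$, the flux of $Y$ at infinity is $\pi^{-1}(\mass(g)-\mass(g_o))$.

On the left of \eqref{div} the scalar curvature terms are integrable and the others are nonnegative. Monotone convergence now gives \eqref{id}.
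\end{proof}

\begin{remark}\label{indep}
If $g$ is a second equilibrium metric, \eqref{id} shows that the quantity \eqref{mu} formed from $g$ is at least the one formed from $g_o$. Exchanging the two metrics gives equality. Then $Q=0$, so $S$ is constant, and it vanishes because its eigenvalues tend to zero at infinity. Thus $\mu(\D)$ and $G_o$ are determined by $\D$ and $b$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec5}

\subsection{The inequality and rigidity}
Inequality \eqref{ineq} is immediate from \eqref{id}. If equality holds, then $R=0$, $F=0$ and $S=0$. So $g$ is a scalar-flat equilibrium metric, and $q$ is holomorphic. Near infinity $g$ is $C^2$, so $\Ric$ is locally bounded there, and $q$ tends to zero along an arc of $\partial\Sigma$. By Schwarz reflection $q\equiv0$. Hence $g$ is Ricci flat.

Conversely, let $g$ be admissible and Ricci flat. The twists are constant and tend to zero at the bolts in the end, so $F=0$. The trace of the first expression in \eqref{ric} shows that $e^u$ is harmonic. It vanishes on $\partial\Sigma$ and $e^u/\rho\to1$ at infinity, so $e^u=\rho$ by the maximum principle. Thus $g$ is an equilibrium metric with $R=0$, and equality holds by Remark \ref{indep}. This proves (i).

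Existence in (ii) is Proposition \ref{equil}, and the formula for $\mu(\D)$ is \eqref{mu} with $R_o=0$. Two admissible Ricci-flat metrics have the same Gram matrix, by Remark \ref{indep}. Equation \eqref{q} then gives $\partial f\,\partial\rho=0$, and so $f=0$ by its decay. Flat connections over a half-plane are gauge equivalent, so the two metrics are isometric. This proves (ii).

\subsection{Optimality}
Let $g_o$ be as in Proposition \ref{equil}. Multiply $g_*$ by a positive invariant function, equal to $1$ near infinity, so that the compact bolts have the prescribed volumes. To do so, first make all the volumes too small, and then enlarge the factor near an interior point of each rod. Denote the orbit metric of the result by $\hat g_1$ and its Gram matrix by $G_oe^S$.

Fix $\varepsilon>0$. We modify this metric in three steps, none of which changes $\D$ or the flat connection. The conformal correction in the third step is of the kind introduced by Schoen--Yau \cite{SY}.

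\smallskip
\emph{Step 1: lowering the energy.} The function $|S|_{G_o}$ is bounded and $O(r^{-k})$. Since $D\,dS\,D^{-1}=d\hat S-[N,\hat S]$, Proposition \ref{harm} shows that $|dS|_{G_o}$ is bounded and $O(r^{-1-k})$. In particular $\rho|dS|_{G_o}^2$ is integrable.

Let $\chi$ be the product of a cut-off at large $r$ and a logarithmic cut-off at small $\rho$, with $0\leq\chi\leq1$. The first, placed at radius $\lambda$, contributes $O(\lambda^{-k})$ to $\int\rho|d\chi|^2|S|_{G_o}^2$. For fixed $\lambda$ the second, placed on $\delta^2<\rho<\delta$, contributes $O(|\log\delta|^{-1})$. We may therefore choose $\chi$ smooth and compactly supported in the interior of $\Sigma$, such that $S_1=(1-\chi)S$ satisfies
\begin{equation}\label{small}
\int_\Sigma\rho\,|dS_1|_{G_o}^2\,dA<\varepsilon .
\end{equation}
Let $g_1$ be the metric with orbit metric $\hat g_1$ and Gram matrix $G_1=G_oe^{S_1}$. Nothing has changed near the bolts or near infinity. So $g_1$ is smooth, and its scalar curvature $R_1$ has compact support. From now on $\Gr$ is the Green operator of $g_1$.

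\smallskip
\emph{Step 2: removing most of the scalar curvature.} On the compact bordered surface $\Sigma\cup\{\infty\}$ solve the Dirichlet problem
\[
2\Delta_{\hat g_1}f=R_1,\qquad f|_{\partial\Sigma}=0 .
\]
The solution is smooth in the interior. Its odd reflection in a boundary chart has bounded Laplacian, so $f$ is $C^1$ up to the boundary, corners included. Near $\infty$ it is harmonic, and Schwarz reflection gives $f=O_\infty(r^{-k})$.

Fix a smooth function $\sigma$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For new parameters $\lambda$ large and $\delta$ small, set
\[
\psi=\sigma(r/\lambda)\big(1-\sigma(\rho/\delta)\big),
\]
where the first factor is extended by $1$ over the compact part. Let $g_2$ have orbit metric $e^{2\psi f}\hat g_1$ and Gram matrix $G_1$. It is smooth, and agrees with $g_1$ near the bolts and near infinity. By \eqref{scal},
\[
W:=e^{2\psi f}R_2=2\Delta_{\hat g_1}\big((1-\psi)f\big).
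\]
This is a smooth compactly supported function on $M$. We claim that if $\lambda\to\infty$, and $\delta=\delta(\lambda)\to0$ fast enough, then
\begin{equation}\label{kato}
\sup_M\Gr|W|\to0,\qquad \int_M|W|\,dV_{g_1}\leq C .
\end{equation}

Write $W=W'+W''$ according to $1-\psi=(1-\sigma(r/\lambda))+\sigma(r/\lambda)\sigma(\rho/\delta)$. The function $W'$ is supported in $\{\lambda\leq r\leq2\lambda\}$, where it is $O(\lambda^{-k-2})$. So its $L^1$ norm is bounded. Since $-\Delta_{\tilde b}\,r^{-1/2}\geq C^{-1}r^{-5/2}$, comparison with \eqref{barrier} for $s=\frac12$ gives $\Gr|W'|\leq C\lambda^{1/2-k}$.

Now fix $\lambda$, and let $\mathsf d$ denote the distance to the bolts. On the support of $\sigma(r/\lambda)$ we have $|f|\leq C\mathsf d$, $|df|\leq C$ and $|d\rho|/\rho\leq C/\mathsf d$. As $\rho$ is harmonic, the gradient and the $\hat g_1$-Laplacian of $\sigma(\rho/\delta)$ are bounded by $C/\mathsf d$ and $C/\mathsf d^2$. Hence $|W''|\leq C/\mathsf d$ uniformly in $\delta$, and the support of $W''$ shrinks to a compact part of the bolts as $\delta\to0$.

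The bolts have codimension two, and locally the Green function is $O(\dist^{2-n})$. Integrating first along a bolt, the potential of $1/\mathsf d$ restricted to a tube of radius $\epsilon$ is bounded by
\[
C\sup_{|p|\leq1}\int_{\{p'\in\mathbb R^2:\,|p'|<\epsilon\}}\frac{1+\big|\log|p-p'|\big|}{|p'|}\,dp' .
\]
This holds near the tube, and hence everywhere by the maximum principle. The bound tends to zero with $\epsilon$. So $\sup\Gr|W''|$ and $\|W''\|_{L^1}$ both tend to zero with $\delta$, which proves \eqref{kato}.

\smallskip
\emph{Step 3: conformal correction.} Let $\gamma=4(n-1)/(n-2)$. For large $\lambda$, by \eqref{kato}, the equation $v=1-\gamma^{-1}\Gr(Wv)$ has a unique bounded solution, and $v\to1$ uniformly as $\lambda\to\infty$. This solution is smooth, positive and invariant, and it satisfies
\[
\gamma\Delta_{g_1}v=Wv,\qquad v=1+O_\infty(r^{-k}).
\]
Integration by parts and \eqref{kato} give
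\begin{equation}\label{dv}
\gamma\int_M|dv|^2\,dV_{g_1}=-\int_MWv(v-1)\,dV_{g_1}\longrightarrow0 .
\end{equation}
On invariant functions $\Delta_{g_2}=e^{-2\psi f}\Delta_{g_1}$. Therefore $g_3=v^{4/(n-2)}g_2$ is a smooth scalar-flat toric metric with data $\D$. The volumes of its compact bolts converge to the prescribed values as $\lambda\to\infty$.

The Gram matrix of $g_3$ is $G_oe^{S_3}$, where $S_3=S_1+\frac4{n-2}(\log v)I$. The norms $|\cdot|_{G_t}$ along the corresponding geodesic are comparable to $|\cdot|_{G_o}$, with a constant depending only on $n$ and $\sup|S|_{G_o}$. Since $R=0$ and $F=0$, identity \eqref{id} gives
\[
0\leq\mass(g_3)-\mu(\D)\leq C_0\int_\Sigma\rho\big(|dS_1|_{G_o}^2+|d\log v|^2\big)dA ,
\]
with $C_0$ independent of $\varepsilon$ and $\lambda$. By \eqref{small} and \eqref{dv}, the right-hand side is less than $2C_0\varepsilon$ for large $\lambda$. Letting $\varepsilon\to0$ produces the sequence in (iii).

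\smallskip
It remains to realize all larger masses. Let $W_0\geq0$ be smooth, invariant, compactly supported and not identically zero. As in Step 3, solve $-\gamma\Delta_{g_1}v'+Wv'=W_0$ with $v'=O_\infty(r^{-k})$. The quotient $v'/v$ is superharmonic for $g_3$ and tends to zero, so $v'>0$. Near infinity $v'$ is a positive decaying harmonic function on $\mathbb R^{k+2}$, and so its coefficient of $r^{-k}$ is positive.

For $t\geq0$ the metric $(v+tv')^{4/(n-2)}g_2$ is smooth, and has data $\D$ and $R\geq0$. Its mass is an affine function of $t$ with positive slope. Thus every number greater than $\mu(\D)$ occurs. By (i) no smaller number occurs, and $\mu(\D)$ itself occurs exactly when there is a smooth Ricci-flat metric. This proves (iii). \qed

\section{Examples}\label{sec6}

\subsection{One finite rod}
Let $n=4$, and let $L$ be the length of the finite rod. On $\mathbb R^2\times S^2$, with product end and asymptotic circle of length $2\pi\ell$, the metric $g_o$ is Euclidean Schwarzschild with parameter $m=L/2\ell$. It has mass $4\pi\ell m$ and $\vartheta_o=\log(4m/\ell)$ \cite[Section 8]{AKK}. Hence
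\[
\mu=2\pi L\Big(1-\log\frac{2L}{\ell^2}\Big).
\]
By Theorem \ref{main}, a smooth toric metric with $R\geq0$ and negative mass exists for these data if and only if $L>e\ell^2/2$.

On the total space of $\mathcal O(-p)$ with its ALE end, $g_o$ is the Eguchi--Hanson metric with cone angle $4\pi/p$. Its mass is zero, so $\mu=2\pi L\log(2/p)$. This infimum is attained by a smooth metric only when $p=2$.

\subsection{The contribution of topology}
Let $n$ and $\Sigma$ be arbitrary. Suppose that the end is ALF with $c=0$, and that every rod vector equals $\partial_1$. Then $G_o=\diag(\rho^2/\ell^2,1,\dots,1)$, and $R_o=2K$ by \eqref{scal}.

The flat metric $\ell^{-2}(d\rho^2+dz^2)$ has angle $2\pi m_p$ at an interior point $p$, where $m_p-1$ is the order of vanishing of $d\rho$ on the underlying Riemann surface. An orbit metric must have angle $2\pi/j_p$ there, where $j_p$ is the order of the isotropy group. Correct the finitely many discrepancies by rotationally symmetric conformal changes in small discs. This gives an equilibrium metric with zero mass and $\vartheta_o=0$. The Gauss--Bonnet formula and the mean value property of $\rho$ turn \eqref{mu} into
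\[
\mu(\D)=4\pi^2\sum_p\Big(m_p-\frac1{j_p}\Big)\rho(p).
\]
So handles, additional boundary circles and exceptional orbits force a positive mass, and this is the optimal bound.

\subsection{Circle symmetry is not enough}
We use the following case of \cite[Theorem 1.3]{Dai}. A smooth simply connected toric 4-manifold with product end $\mathbb R^3\times S^1$ and $R\geq0$ has nonnegative mass, provided that no finite rod vector is parallel to the asymptotic circle.

\begin{proposition}\label{circle}
There is a simply connected toric ALF 4-manifold $M$ with $\mu(\D)\geq0$ for all rod lengths, which carries smooth metrics with $R\geq0$ and arbitrarily negative mass. These metrics are invariant under a circle subgroup of $T$, and under all of $T$ outside a compact set.
\end{proposition}

\begin{proof}
Take the product end, with $(1,0)$ generating the rotation of $\mathbb R^3$ and $(0,1)$ the asymptotic circle. For $j=0,2$ let $M_j$ have rod vectors
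\[
(1,0),\ (1,1),\ (j,1),\ (1,1),\ (1,0).
\]
By Dai's theorem and Theorem \ref{main}(iii), $\mu\geq0$ on $M=M_2$.

The manifold $M_0$ is the equivariant connected sum of $\mathbb R^2\times S^2$ with a complex projective plane at each of its two fixed points. Start with a Reissner--Nordstr\"om metric, whose mass can be arbitrarily negative at fixed $\ell$ \cite[Section 8]{AKK}. A small invariant conformal change keeps $R\geq0$ and makes $R>0$ at the fixed points. The Gromov--Lawson connected sum \cite{GL} is local, and is equivariant at fixed points. It gives toric metrics on $M_0$ with $R\geq0$ and arbitrarily negative mass.

The $T$-manifolds $M_0$ and $M_2$ agree outside the preimage of a half-disc around the middle rod. Over this half-disc the circle generated by $(1,0)$ acts freely, apart from two fixed points with the Hopf action as local model. The quotient is a 3-ball with two marked points. Their Euler numbers are $(-1,1)$ for $M_0$ and $(1,-1)$ for $M_2$.

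Choose a diffeomorphism of the ball which is the identity near the boundary, exchanges the marked points, and near them is induced by an identification of the local models. It matches the Euler classes, so it lifts to the circle bundles. Every map $S^2\to S^1$ is null-homotopic, so the lift may be taken to be the identity near the boundary and the chosen identification near the fixed points. We obtain a circle equivariant diffeomorphism $M_2\to M_0$ which is the identity on the end. Pulling back the metrics above completes the proof.
\end{proof}

The proposition concerns the given torus action. We do not know whether some comparison survives without symmetry if the action is allowed to depend on the metric.

\end{document}
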